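# Spline differences are averages of martingale differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the orthogonal projections onto nested spaces of splines of order $k$ with arbitrary knots. We show that, up to a factor depending only on $k$, the sequence $(P_n-P_{n-1})$ is an average of martingale difference operators with bounded multipliers. Consequently, spline differences are unconditional in $L^p(X)$ for every UMD space $X$, which solves a problem of Passenbrunner. The bound is linear in the UMD constant, and this is optimal. We also prove the weak type $(1,1)$ and weighted inequalities for arbitrary knots, determine which sequences of distinct knots characterize UMD, and remove the geometric conditions from the unconditionality theorem for multivariate spline systems.

## 1. Introduction

Fix $k\ge1$ and a sequence $(t_n)_{n\ge1}$ in $(0,1)$ in which no value occurs more than $k$ times. Let $S_n$ be the space of splines of order $k$ (degree $<k$) on $[0,1]$ with interior knots $t_1,\dots,t_n$, counted with multiplicity. Let $P_n$ be the orthogonal projection onto $S_n$. Put $\Delta_0=P_0$ and $\Delta_n=P_n-P_{n-1}$.

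Write $[u]$ for the operator $g\mapsto u\int ug$. Then $\Delta_n=[f_n]$ for $n\ge1$, where $(f_n)$ is the *orthonormal spline system*. For $k=1$ it is a general Haar system, and for $k=2$ a general Franklin system.

Let $X\neq\{0\}$ be a Banach space and $1<p<\infty$. Multipliers $\varepsilon_n$ always lie in $[-1,1]$. The UMD constant $\beta_p(X)\in[1,\infty]$ is the best constant in $\|\sum\varepsilon_nd_n\|_p\le\beta\|\sum d_n\|_p$ for finite $X$-valued martingale difference sequences. Its spline analogue is
$$U_p(X)=\sup_{N,\varepsilon}\Big\|\sum_{n=0}^N\varepsilon_n\Delta_n\Big\|_{L^p(X)\to L^p(X)}.$$

### Previous results

Shadrin [Sh] proved that the $P_n$ are bounded on $L^\infty$ independently of the knots. Doob's inequality and the vector-valued martingale convergence theorem were then extended to arbitrary knots [PS, MP, P2]. For Burkholder's inequalities, the best results I know of are the following.

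* $U_p(\mathbb R)<\infty$ was proved by Bochkarev and Ciesielski for dyadic knots, by Gevorkyan and Kamont [GK] for $k=2$, and by Passenbrunner [P1] in general.
* For UMD spaces, Figiel [Fi] treated the classical dyadic Franklin system. Kamont and Müller [KM] treated $k=2$ with quasi-dyadic, weakly regular knots. The general case is posed as an open problem in [P2].
* The weak type $(1,1)$ inequality was proved for scalar functions under regularity conditions on the knots: by Kamont and Keryan for $(k-1)$-regular knots, and by Passenbrunner for $k$-regular knots. See [P3] for both.
* Multivariate orthonormal spline systems are unconditional in scalar $L^p$ under geometric conditions on the partitions [P3].

### New results

For $a<b$ let $E_{ab}=(b-a)^{-1}[1_{(a,b)}]$ be the averaging operator of $(a,b)$. Put $E_{ba}=-E_{ab}$ and $E_{aa}=0$. For $x\le y\le z$ put
$$D(x,y,z)=E_{xy}+E_{yz}-E_{xz}.$$
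This is the projection onto the Haar function that splits $(x,z)$ at $y$. It vanishes if two of the points coincide.

A *Haar sequence* is a sequence $(x_n,y_n,z_n,\theta_n)_{n\ge1}$ with $0\le x_n\le y_n\le z_n\le1$, $\theta_n\in[-1,1]$, and
$$\{x_m,y_m,z_m\}\cap(x_n,z_n)=\emptyset\qquad(m<n).\tag{1}$$
Write $D_n=D(x_n,y_n,z_n)$. Starting from the trivial partition of $[0,1]$, cut at $x_n,z_n$ in step $2n-1$ and at $y_n$ in step $2n$. If $\mathsf E_m$ are the resulting conditional expectations, then (1) gives
$$D_n=\mathsf E_{2n}-\mathsf E_{2n-1}.\tag{2}$$
Thus $\sum\varepsilon_n\theta_nD_n$ is an ordinary martingale transform.

**Theorem A.** There is a constant $C_k$, depending only on $k$, such that for every knot sequence there is a random Haar sequence with
$$\Delta_n=C_k\,\mathbb E[\theta_nD_n]\qquad\text{for all }n\ge1.$$

The expectation is a Bochner integral after evaluation at any $g\in L^p(X)$, $1\le p<\infty$. Below, $C$ denotes constants depending only on $k$.

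**Theorem B.** The following hold for every knot sequence.

1. $U_p(X)\le C\beta_p(X)$. If $X$ is UMD, then $\sum\Delta_ng$ converges unconditionally for every $g\in L^p(X)$.
2. If $X$ is UMD, $g\in L^1(X)$ and $\lambda>0$, then
$$\Big|\Big\{\sup_N\Big\|\sum_{n\le N}\varepsilon_n\Delta_ng\Big\|_X>\lambda\Big\}\Big|\le C\beta_2(X)\frac{\|g\|_1}{\lambda}.$$
3. For every Muckenhoupt weight $w\in A_p$, the operators $\sum_{n\le N}\varepsilon_n\Delta_n$ have norm at most $C_{k,p}[w]_{A_p}^{\max(1,1/(p-1))}$ on scalar $L^p(w)$.

Taking multipliers constant on blocks covers every interval filtration, so part 1 solves the problem of [P2]. Linear dependence on $\beta_p(X)$ is not a general feature of singular integrals: for the Hilbert transform the quadratic bound is sharp [LN].

For distinct knots, put $\delta_n=\operatorname{dist}(t_n,\{0,1,t_1,\dots,t_{n-1}\})$ and
$$\kappa=\sup_I\frac1{|I|}\sum_{t_n\in I}\min(\delta_n,|I|),$$
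where $I$ runs over the open subintervals of $(0,1)$.

**Theorem C.** Suppose that the knots are distinct.

1. If $\kappa=\infty$, then $\beta_p(X)\le U_p(X)\le C\beta_p(X)$ for every $X$.
2. If $\kappa<\infty$, then $\big\|\sum_n\|\Delta_ng\|_X\big\|_p\le C_{k,p}(1+\kappa)\|g\|_p$ for every $X$.

Hence unconditionality characterizes UMD if and only if $\kappa=\infty$.

**Theorem D.** Let $(F_{n,m})$ be any of the orthonormal tensor spline systems on $[0,1]^d$ constructed in [P3, §3], of orders $k_1,\dots,k_d$. With no condition on the partitions, all finite sums satisfy
$$\Big\|\sum\varepsilon_{n,m}[F_{n,m}]\Big\|_{L^p(X)\to L^p(X)}\le C_{k_1,\dots,k_d}\,\beta_p(X).$$

### Method

An identity (§2) writes each $[f_n]$ as a signed average of Haar projections. The Haar functions belonging to different $n$ need not be nested. Using the estimates of §3, a random selection (§4) extracts nested families while retaining each Haar function with sufficient probability.

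Representations by averages of dyadic operators go back to Petermichl [Pe] and Dragičević–Volberg [DV]. Linear UMD bounds for smooth even kernels are due to Pott and Stoica [PSt]. Splitting a system into martingale difference sequences is Figiel's idea [Fi], and our selection resembles Clarkson–Shor sampling [CS].

Besides standard B-spline formulas, the proof of Theorem A uses one result on splines.

**Theorem** ([PS, Theorem 1.2], in the form stated in [P1, §2]). There is $\gamma\in(0,1)$, depending only on $k$, with the following property. Let $(N_l)$ be the B-splines of order $k$ on a compact interval with $k$-fold end knots, normalized by $\sum N_l=1$. The inverse $(b_{ls})$ of their Gram matrix satisfies
$$|b_{ls}|\le \frac{C\gamma^{|l-s|}}{\operatorname{diam}(\operatorname{supp}N_l\cup\operatorname{supp}N_s)}.\tag{3}$$

## 2. An identity

**Lemma 1.** Let $\phi:\mathbb R\to\mathbb R$ have bounded variation and vanish outside $[0,1]$. Then
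$$[\phi]=-\iint_{a<b}(b-a)E_{ab}\,d\phi(a)\,d\phi(b).\tag{4}$$
If also $\int\phi=0$, then for every $t\in[0,1]$,
$$[\phi]=\iint_{a<b}(b-a)(E_{at}+E_{tb}-E_{ab})\,d\phi(a)\,d\phi(b).\tag{5}$$
The operator in parentheses equals $D(a,t,b)$ if $a\le t\le b$, equals $-D(t,a,b)$ if $t\le a$, and equals $-D(a,b,t)$ if $b\le t$.

*Proof.* Both sides of (4) have symmetric kernels. For almost all $x<y$, the kernel on the right is
$$-\int_{a<x}d\phi(a)\int_{b>y}d\phi(b)=\phi(x)\phi(y).$$

For (5), the function $(b-a)(E_{tb}-E_{ta})$ is symmetric in $(a,b)$ and vanishes on the diagonal. Its integral over $a<b$ is therefore half its integral over all $(a,b)$. The latter is zero, because $\int d\phi=0$ and $\int a\,d\phi(a)=-\int\phi=0$. The last assertion follows from the definitions. ∎

## 3. Estimates for orthonormal splines

In this section the knots are distinct. Fix $n\ge1$ and write $t=t_n$, $f=f_n$. List $t_1,\dots,t_n$ as
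$$\dots\le\tau_{-1}<\tau_0=t<\tau_1\le\dots,$$
continuing with infinitely many $0$'s on the left and $1$'s on the right. Put
$$\nu_l=\tau_{l+k}-\tau_l,\qquad r_j=|\tau_j-t|,\qquad \ell=\ell_n=\min_{-k\le l\le0}\nu_l.$$
For $\nu_l>0$, let $N_l$ be the B-spline with knots $\tau_l,\dots,\tau_{l+k}$. Write $f=\sum c_sN_s$.

The *cells of time $n$* are the components of $(0,1)\setminus\{t_1,\dots,t_n\}$, called *open cells*, together with $\{0\}$ and $\{1\}$. Denote the successive cells to the right of $t$ by $A_1,A_2,\dots$, and those to the left by $A_{-1},A_{-2},\dots$. Thus $A_j\subset[\tau_{j-1},\tau_j]$ for $j\ge1$. Put $\mu_j=\sup_{A_j}|f|$. When the time matters we write $A_j(n)$, $r_j(n)$, and so on.

The next lemma is a variant of an estimate in [P1].

**Lemma 2.** We have
$$|c_s|\le\frac{C\gamma^{|s|}\ell^{1/2}}{\ell+\max(r_s,r_{s+k})},\qquad \mu_j\le\frac{C\gamma^{|j|}\ell^{1/2}}{\ell+r_j}.$$

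*Proof.* Let $\alpha_l=\langle f,N_l\rangle$, so $|\alpha_l|\le\nu_l^{1/2}$. If $l\notin[-k,0]$, then $N_l\in S_{n-1}$ and $\alpha_l=0$. By the knot insertion formula [Bö] and $f\perp S_{n-1}$,
$$\frac{t-\tau_l}{\nu_l}\alpha_l+\frac{\tau_{l+k+1}-t}{\nu_{l+1}}\alpha_{l+1}=0\qquad(-k\le l<0).$$

Choose $l_0\in[-k,0]$ with $\nu_{l_0}=\ell$, and let $l_0\le l<0$. If $\nu_{l+1}\le2\ell$, then $|\alpha_{l+1}|\le(2\ell)^{1/2}$. Otherwise $t-\tau_{l+1}\le\ell$ implies $\tau_{l+k+1}-t\ge\nu_{l+1}/2$, and hence $|\alpha_{l+1}|\le2|\alpha_l|$. Induction, and the symmetric argument to the left of $l_0$, give $|\alpha_l|\le2^k\ell^{1/2}$ for all $l$.

Now apply (3) to $c_s=\sum_{l=-k}^0b_{sl}\alpha_l$. The support of each of these $N_l$ contains $t$ and has length at least $\ell$, which gives the first estimate. The second follows because the B-splines form a nonnegative partition of unity. ∎

Let $k\ge2$ and extend $f$ by zero. The measure $df$ has a bounded density in $(0,1)$ and possibly atoms at $0$ and $1$. Put $v_j=|A_j|\sup_{A_j}|f'|$ if $A_j$ is open, and $v_j=\mu_j$ otherwise. On $A_j$, the measure $|df|$ is at most $v_j$ times the uniform probability measure. Markov's inequality for polynomials gives $v_j\le C\mu_j$. Set
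$$w_{ij}=\operatorname{diam}(A_i\cup A_j)\,v_iv_j,\qquad \omega_i=\frac{|A_i|\min(\ell,r_i)}{r_i^2}\le1.$$

**Lemma 3.** Let $k\ge2$.

(a) If $i<0<j$, then $w_{ij}\le C\gamma^{|i|+j}$.

(b) If $1\le i\le j$ and $A_i$ is open, then $w_{ij}\le C\gamma^j\omega_i$.

*Proof.* Part (a) follows from Lemma 2 and $\ell(r_i+r_j)\le(\ell+r_i)(\ell+r_j)$.

For (b), recall the B-spline differentiation formula. It shows that on $A_i$, $f'$ is a convex combination of the numbers $(k-1)(c_s-c_{s-1})/(\tau_{s+k-1}-\tau_s)$ with $s<i\le s+k-1$. Choose the $s$ for which the modulus is largest, and put
$$\Lambda=[\tau_s,\tau_{s+k-1}],\qquad \rho=\ell+\max(r_s,r_{s+k-1})\ge\ell+r_i.$$
The supports of $N_{s-1}$ and $N_s$ contain $\Lambda$, so Lemma 2 gives
$$v_i\le\frac{C|A_i|\ell^{1/2}}{|\Lambda|\rho}.\tag{6}$$
Since $\ell r_i/(\ell+r_i)\le\min(\ell,r_i)$, it suffices to prove
$$w_{ij}\le C\gamma^j\frac{|A_i|\,\ell}{r_i(\ell+r_i)}.\tag{7}$$

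If $s\le0$, then $|\Lambda|\ge r_i$. Also $\operatorname{diam}(A_i\cup A_j)v_j\le Cr_j\mu_j\le C\gamma^j\ell^{1/2}$. Together with (6), this gives (7).

If $s\ge1$, then $\Lambda$ may be very short. We show that $f$ is then correspondingly small beyond $\Lambda$. Consider the restriction of $S_n$ to $[\tau_s,1]$. Its B-spline basis consists of the $N_l$ with $l\ge s$, and $k-1$ further B-splines whose supports start at $\tau_s$ and lie in $\Lambda$. The function $f$ is orthogonal to the former. Its inner products with the latter have modulus at most $\int_\Lambda|f|$. Hence (3), applied on $[\tau_s,1]$, gives
$$\mu_j\le\frac{C\gamma^{j-s}}{\tau_j-\tau_s}\int_\Lambda|f|.$$
For each of the fewer than $k$ open cells $A_u\subset\Lambda$, Lemma 2 gives
$$\int_{A_u}|f|\le C\gamma^s\ell^{1/2}\frac{r_u-r_s}{\ell+r_u}\le C\gamma^s\ell^{1/2}\frac{|\Lambda|}{\rho},$$
because $y\mapsto(y-r_s)/(\ell+y)$ is increasing. As $\operatorname{diam}(A_i\cup A_j)\le\tau_j-\tau_s$, we obtain
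$$\operatorname{diam}(A_i\cup A_j)\,v_j\le C\gamma^j\ell^{1/2}|\Lambda|/\rho.$$
Multiplying by (6) cancels $|\Lambda|$ and gives $w_{ij}\le C\gamma^j|A_i|\ell/\rho^2$. This implies (7). ∎

The next two lemmas use only the positions of the knots.

**Lemma 4.** Let $x\in(0,1]$, $d\ge1$ and $\rho>0$. Let $\mathcal N$ be the set of $m$ such that $0<x-t_m\le\rho$ and exactly $d$ of $t_1,\dots,t_m$ lie in $[t_m,x)$. Then
$$\sum_{m\in\mathcal N}\min(\ell_m,\rho)\le2k\rho.$$
The same holds with left and right interchanged.

*Proof.* List in decreasing order those of $t_1,\dots,t_m,0,0,\dots$ that are smaller than $x$. Let $e_u(m)$ be the minimum of $2\rho$ and the distance from $x$ to the $u$-th of them. It is nonincreasing in $m$.

For $m\in\mathcal N$ we have $e_d(m)=x-t_m\le\rho$, and $e_{u+1}(m)=e_u(m-1)$ for $u\ge d$. Since $\ell_m\le t_m-\tau_{-k}(m)$,
$$\min(\ell_m,\rho)\le e_{d+k}(m)-e_d(m)=\sum_{u=d}^{d+k-1}\big(e_u(m-1)-e_u(m)\big).$$
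Sum over $m$ and telescope. ∎

**Lemma 5.** Let $i\ge1$ and let $A$ be an open cell of time $n$. Then
$$\sum_{m\le n:\ A\subset A_i(m)}\omega_i(m)\frac{|A|}{|A_i(m)|}\le16k.$$

*Proof.* The summand is $|A|\min(\ell_m,r_i(m))/r_i(m)^2$, and $r_i(m)\ge|A|$. Apply Lemma 4 with $x\in A$ and $d=i$. The terms with $\rho/2<r_i(m)\le\rho$ contribute at most $8k|A|/\rho$. Sum over $\rho=|A|,2|A|,4|A|,\dots$. ∎

## 4. Proof of Theorem A

For $k=1$ there is nothing to prove, so let $k\ge2$. We first treat finitely many distinct knots $t_1,\dots,t_N$.

**Decomposition.** Apply (5) with $\phi=f_n$ and $t=t_n$. This gives $\Delta_n=\sum_{i\le j}\Delta_n^{ij}$, where $\Delta_n^{ij}$ is the part of the integral with $a\in A_i(n)$ and $b\in A_j(n)$.

Fix nonzero integers $i\le j$ and put $R=|i|+|j|$. We shall construct a random Haar sequence such that
$$\Delta_n^{ij}=K_{ij}\,\mathbb E[\theta_nD_n]\quad(n\le N),\qquad K_{ij}=CR^3\gamma^{R/2}.\tag{8}$$
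By reflection we may assume $j>0$. We consider only those $n\le N$ for which both cells exist and, if $i>0$, the cell $A_i(n)$ is open. For the other $n\le N$ we have $\Delta_n^{ij}=0$.

By Lemma 1, if $(a,b)$ is uniformly distributed on $A_i(n)\times A_j(n)$, then
$$\Delta_n^{ij}=\mathbb E\big[\chi_n(a,b)\,D\{a,b,t_n\}\big].\tag{9}$$
Here the braces mean that the points are put in increasing order. The function $\chi_n$ is deterministic, vanishes for $a\ge b$, and satisfies $|\chi_n|\le w_{ij}(n)$.

**Random points.** Let $\sigma=1/(34kR)$. Take independent uniform points $Y_1,Y_2,\dots$ in $(0,1)$. Almost surely none is a knot. *Mark* each of them, and each of the points $0$ and $1$, independently with probability $\sigma$.

For an open cell $A$, let $\xi(A)$ be the first $Y_s$ that lies in $A$. For a one-point cell, let $\xi(A)$ be that point. Call $A$ marked if $\xi(A)$ is marked. We use two properties.

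* For the cells of a fixed time, the points $\xi(A)$ and their marks are all independent, and $\xi(A)$ is uniform on $A$. To see this, condition on which cell contains each $Y_s$.
* If $A\subset B$ are cells and $\xi(B)\in A$, then $\xi(A)=\xi(B)$.

Put $b_n=\xi(A_j(n))$. Define the remaining data as follows, with cells and knots taken at time $n$.

| | Case $i<0$ | Case $i>0$ |
|---|---|---|
| $a_n$ | $\xi(A_i)$ | a new independent uniform point of $A_i$ |
| triple | $(a_n,t_n,b_n)$ | $(t_n,a_n,b_n)$ |
| window $W_n$ | $[\tau_i,\tau_j]$ | $[t_n,\tau_j]$ |
| end cells | $A_i$ and $A_j$ | $A_j$ |
| $Z_n$ | $\{t_n\}$ | $\{t_n,a_n\}$ |
| $\pi_n$ | $1$ | $\omega_i(n)$ |

In both cases $(a_n,b_n)$ is uniform on $A_i\times A_j$. Lemma 3 gives
$$|\chi_n|\le C\gamma^{R/2}\pi_n.\tag{10}$$

**Selection.** Declare each $n$ *active* with probability $\sigma\pi_n$, independently of everything else. Let $G_n$ be the event that

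(i) $n$ is active;

(ii) the end cells are marked, and no other open cell of time $n$ in $W_n$ is marked;

(iii) no active $m<n$ has $Z_m\cap W_n\ne\emptyset$.

These three events and the pair $(a_n,b_n)$ are independent.

The window contains at most $R$ open cells and at most $R$ earlier knots. The expected number of active $m<n$ with $t_m\in W_n$ is therefore at most $\sigma R$. If $i>0$, the expected number with $a_m\in W_n$ is at most $16k\sigma R$, by Lemma 5 applied to each open cell in $W_n$. Thus (iii) has probability at least $1/2$, and
$$\mathbb P(G_n)\ge\sigma\pi_n\cdot\sigma^2(1-\sigma)^R\cdot\tfrac12\ge\tfrac14\sigma^3\pi_n.\tag{11}$$

*Select* $n$ if $G_n$ occurs and $a_n<b_n$. For selected $n$, let $(x_n,y_n,z_n)$ be the triple in the table, and put
$$\theta_n=\frac{\chi_n(a_n,b_n)}{K_{ij}\,\mathbb P(G_n)}.$$
For all other $n$, put $x_n=y_n=z_n=\theta_n=0$. By (10) and (11), $|\theta_n|\le1$ if the constant in $K_{ij}$ is large enough. Since $G_n$ is independent of $(a_n,b_n)$, formula (9) gives the identity in (8).

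It remains to check (1). This is trivial unless both $m$ and $n$ are selected, so suppose they are, with $m<n$. The points of $Z_m$ lie outside $W_n\supset(x_n,z_n)$ by (iii). Every other point of the $m$-th triple is $\xi(B)$ for a marked cell $B$ of time $m$.

Suppose $\xi(B)\in(x_n,z_n)$. Then it lies in an open cell $A\subset W_n$ of time $n$, and $A\subset B$. Hence $\xi(A)=\xi(B)$, so $A$ is marked. By (ii), $A$ is an end cell. But then $\xi(A)\in\{x_n,z_n\}$, a contradiction. This proves (8).

**Summation.** Let $C_k=\sum_{i\le j}K_{ij}<\infty$. Choose $(i,j)$ with probability $K_{ij}/C_k$ and then run the construction above. This proves the theorem for finitely many distinct knots.

**General knots.** Condition (1) is closed, so the Haar sequences form a compact metrizable space $\mathcal H$ in the product topology. For $g\in L^p(X)$ with $1\le p<\infty$, the map $(a,b)\mapsto E_{ab}g$ is continuous. At the diagonal this follows from $\|E_{ab}g\|_p\le\|g1_{(a,b)}\|_p$. Hence $\theta_nD_ng$ is a continuous function on $\mathcal H$.

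For each $N$, move $t_1,\dots,t_N$ by at most $1/N$ to make them distinct. Let $\mathbb P_N$ be the law of the Haar sequence constructed for these knots. A subsequence of $(\mathbb P_N)$ converges weakly on $\mathcal H$.

B-splines with nondegenerate support depend continuously in $L^2$ on their knots. So for fixed $n$, the perturbed projections converge to $P_n$. We may therefore pass to the limit in $\langle\Delta_ng,h\rangle=C_k\mathbb E\langle\theta_nD_ng,h\rangle$ for scalar $g,h\in L^2$. The identity extends to $L^p(X)$ by linearity and density. ∎

## 5. Proof of Theorem B

Since $\|P_0g\|_\infty\le C\|g\|_1$, the term $\Delta_0$ satisfies all three estimates. We omit it.

**Part 1.** By (2), $\|\sum_{n\le N}\varepsilon_n\theta_nD_n\|\le\beta_p(X)$ for every Haar sequence. Now take expectations.

For bounded scalar $g$, the partial sums of $\sum\varepsilon_n\Delta_ng$ converge in $L^2$ and are bounded in every $L^q$ with $q<\infty$. They therefore converge in $L^p$. Convergence for all $g\in L^p(X)$ follows from the uniform bound and the density of $L^\infty\otimes X$.

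**Part 3.** Thiele, Treil and Volberg [TTV] (see also Lacey [La]) proved that martingale transforms on atomic filtrations have norm at most $C_p[w]^{\max(1,1/(p-1))}$ on $L^p(w)$. Here $[w]$ is the $A_p$ characteristic computed over the atoms. Our atoms are intervals, so $[w]\le[w]_{A_p}$. Take expectations.

**Part 2.** Weak type bounds do not in general survive averaging. Here they do, because all our martingale transforms share one exceptional set.

Let $\beta=\beta_2(X)$ and $\lambda\ge\|g\|_1$. Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator, and put $\Omega=\{\mathcal M\|g\|_X>\lambda\}$. Then $|\Omega|\le2\|g\|_1/\lambda$. Fix $N$ and a Haar sequence, and put
$$H^*g=\max_{N'\le N}\Big\|\sum_{n\le N'}\varepsilon_n\theta_nD_ng\Big\|_X.$$
We claim that
$$\int_{[0,1]\setminus\Omega}(H^*g-\beta\lambda)_+\le8\beta\|g\|_1.\tag{12}$$

We use a standard variant of Gundy's decomposition. Let $T$ be the first $m\le2N$ with $\mathsf E_m\|g\|_X>\lambda$, and $T=\infty$ if there is none. Then $T\ge1$. Since the atoms are intervals, $T=\infty$ almost everywhere outside $\Omega$. Put
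$$g_m=1_{\{T=m\}}\mathsf E_mg,\qquad \zeta_m=\mathsf E_{m-1}\|g_m\|_X,\qquad u=1_{\{T=\infty\}}\mathsf E_{2N}g+\sum_m\mathsf E_{m-1}g_m.$$
We have $\sum\|\zeta_m\|_1=\sum\|g_m\|_1\le\|g\|_1$ and
$$\mathsf E_{m-1}\sum_{l\ge m}\zeta_l\le1_{\{T\ge m\}}\mathsf E_{m-1}\|g\|_X\le\lambda.$$
Hence $\int(\sum\zeta_m)^2\le2\sum_m\int\zeta_m\sum_{l\ge m}\zeta_l\le2\lambda\|g\|_1$. The first term of $u$ has squared $L^2$ norm at most $\lambda\|g\|_1$. It follows that $\|u\|_2^2\le6\lambda\|g\|_1$.

The martingale $(\mathsf E_mg)$ stopped at $T$ has final value $u+\sum(g_m-\mathsf E_{m-1}g_m)$. Therefore, outside $\Omega$,
$$H^*g\le H^*u+\sum_m(\|g_m\|_X+\zeta_m).$$
Doob's inequality gives $\|H^*u\|_2\le2\beta\|u\|_2$. Using $(y-s)_+\le y^2/(4s)$ with $s=\beta\lambda$, we obtain (12).

By Theorem A, the corresponding spline maximal function $S^*g$ is at most $C_k\mathbb E H^*g$. By Jensen's inequality, (12) also holds with $S^*g/C_k$ in place of $H^*g$. Thus
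$$|\{S^*g>2C_k\beta\lambda\}|\le|\Omega|+8\|g\|_1/\lambda\le10\|g\|_1/\lambda.$$
For $\lambda<\|g\|_1$ the final bound is trivial. Let $N\to\infty$. ∎

## 6. Proof of Theorem C

### The case $\kappa<\infty$

Put $B_n=[t_n-\ell_n,t_n+\ell_n]$. We first show that every bounded open interval $I\subset\mathbb R$ satisfies
$$\sum_{B_n\subset I}\ell_n\le k^2\kappa|I|.\tag{13}$$

Suppose $\ell_n>\rho$. At time $n$, take the maximal run of consecutive $\tau_l$ that contains $\tau_0$ and has all gaps at most $\rho/k$. By the definition of $\ell_n$, it has at most $k$ terms. In particular it contains neither $0$ nor $1$, and it lies in $B_n$. Its oldest knot $t_m$ satisfies $\delta_m>\rho/k$.

A given $m$ arises in this way from at most $k$ indices $n$, because the run of any such $n$ contains the runs of the earlier ones. With $I'=I\cap(0,1)$, we get
$$\#\{n:B_n\subset I,\ \ell_n>\rho\}\le k\,\#\{m:t_m\in I',\ k\delta_m>\rho\}.$$
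Since $B_n\subset I$ implies $\ell_n\le|I'|$, integration over $0<\rho<|I'|$ gives (13).

Lemma 2 gives $\int|\varphi f_n|\le C\ell_n^{1/2}\inf_{B_n}\mathcal M\varphi$. Let $h\ge0$ belong to $L^{p'}$, and put $F=\mathcal M\|g\|_X\cdot\mathcal Mh$. Then
$$\int h\sum_{n\ge1}\|\Delta_ng\|_X\le C\sum_n\ell_n\inf_{B_n}F\le C\kappa\int_{\mathbb R}F\le C_{k,p}\,\kappa\,\|g\|_p\|h\|_{p'}.$$
For the middle inequality, apply (13) to the components of the open sets $\{F>s\}$ and integrate in $s$. Duality proves part 2.

### The case $\kappa=\infty$

We must prove $U_p(X)\ge\beta_p(X)$. We follow the strategy of the Gamlen–Gaudet construction for subsystems of the Haar system; compare [GM]. By Maurey's theorem, $\beta_p(X)$ can be computed on Paley–Walsh martingales [HNVW, §4.2]. Fix the length $L$ of such a martingale and a large integer $R\ge k$.

**Step 1: many generations of cells.** The *grid* of an open interval $I$ consists of the $2^{R+k}+1$ equally spaced points of $\bar I$, including the endpoints. The *children* of $I$ are the maximal open cells, of any time, that lie in $I$ and whose closures avoid the grid. They are pairwise disjoint. Let $\mathcal J_s(I)$ be the $s$-th generation of descendants, with $\mathcal J_0(I)=\{I\}$, and let $\Omega_s(I)$ be its union.

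Put $G=(L+1)R$. We claim that some $I$ satisfies
$$|\Omega_G(I)|>(1-2^{-R})|I|.\tag{14}$$
Otherwise, iteration gives $\sum_s|\Omega_s(I)|\le G2^R|I|$ for every $I$.

Each knot $t_n\in I$ lies in a last descendant $J$, possibly $I$ itself, and $\min(\delta_n,|I|)\le\min(\ell_n,|J|)$. The cell split by $t_n$ has a grid point $x$ of $J$ in its closure, since otherwise it would lie in a child of $J$. So either $t_n=x$, or Lemma 4 applies to $n$ with $d=1$ and $\rho=|J|$.

The knots assigned to $J$ therefore contribute at most $(2^{R+k}+1)(4k+1)|J|$ to the sum defining $\kappa$. Summing over $J$ gives $\kappa<\infty$, a contradiction. Fix $I$ satisfying (14) and drop it from the notation.

**Step 2: approximate Rademacher functions.** Let $\psi$ be the product of the Rademacher functions with indices $R+1,\dots,R+k$. It is constant between grid points of $(0,1)$, and its primitive is bounded by $2^{-R}$. It is orthogonal to polynomials of degree $<k$, because their Walsh expansions involve only products of fewer than $k$ Rademacher functions.

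Let $\psi_J$ be its affine copy on $J$, extended by zero, and put
$$\psi_j=\sum_{J\in\mathcal J_{jR}}\psi_J\qquad(1\le j\le L).$$
The functions $\psi_1,\dots,\psi_j$ are constant on each member of $\mathcal J_{jR+1}$. Hence each sign pattern of $(\psi_1,\dots,\psi_L)$ occurs on a set of measure at most $2^{-L}|I|$. By (14), their joint law on $I$ tends to that of $L$ independent signs as $R\to\infty$.

**Step 3: disjoint spline expansions.** Put
$$\Gamma_j=\{n:t_n\in\Omega_{jR}\},\qquad Q_j=\sum_{n\in\Gamma_j\setminus\Gamma_{j+1}}\Delta_n.$$
Let $u$ be the product of $\psi_j$ and any subfamily of $\psi_1,\dots,\psi_{j-1}$. Thus $u=\sum_{J\in\mathcal J_{jR}}\pm\psi_J$. We claim that
$$\|u-Q_ju\|_2^2\le C(2^{-R}+\gamma^R)|I|.\tag{15}$$
Since $P_0u=0$, the left side equals
$$\operatorname{dist}\Big(u,\bigcup_nS_n\Big)^2+\sum_{n\in\Gamma_{j+1}}\langle u,f_n\rangle^2+\sum_{n\notin\Gamma_j}\langle u,f_n\rangle^2.$$

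*First term.* Choose $n$ so large that the members of $\mathcal J_G$ created by time $n$ have total length greater than $(1-2^{-R})|I|$. Add up the B-splines of $S_n$ supported in the closure of some $J\in\mathcal J_{jR+1}$, each multiplied by the constant value $u|_J$.

This spline is bounded by $1$ and supported in $\bar I$. It equals $u$ on the chosen members of $\mathcal J_G$, since their points have at least $R\ge k$ knots on each side within the relevant $\bar J$. So the first term is at most $4\cdot2^{-R}|I|$.

*Second term.* For $n\in\Gamma_{j+1}$, let $J\in\mathcal J_{jR+1}$ contain $t_n$. At time $n$ we have $J=(\tau_{-d'},\tau_d)$ with $d,d'\ge R$, and so $\ell_n\le|J|$. Since $u$ is constant on $J$ and $\int f_n=0$, Lemma 2 gives
$$|\langle u,f_n\rangle|\le2\int_{[0,1]\setminus J}|f_n|\le C(\gamma^d+\gamma^{d'})\ell_n^{1/2}.$$
Apply Lemma 4 at the endpoints of $J$ with $\rho=|J|$. The sum of $\ell_n$ over the indices with given $J$ and $d$, or with given $J$ and $d'$, is at most $2k|J|$. So the second term is at most $C\gamma^{2R}|I|$.

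*Third term.* Let $n\notin\Gamma_j$ and $J\in\mathcal J_{jR}$. Then $\langle\psi_J,f_n\rangle=0$ unless $J$ contains an earlier knot. In that case, the endpoint of $J$ nearest to $t_n$ is $\tau_{\pm d}$ for some $d=d(n,J)\ge1$.

Put $\rho_{n,J}=\ell_n+\operatorname{dist}(t_n,J)$. By Lemma 2 and Markov's inequality,
$$\int_J|f_n|\le C\gamma^d\ell_n^{1/2},\qquad \operatorname{Var}_Jf_n\le C\gamma^d\ell_n^{1/2}/\rho_{n,J}.$$
The primitive of $\psi_J$ is bounded by $2^{-R}|J|$, so integration by parts gives
$$|\langle\psi_J,f_n\rangle|\le C\gamma^d\ell_n^{1/2}\min(1,2^{-R}|J|/\rho_{n,J}).$$
For fixed $n$, each $d$ occurs for at most two $J$. By Cauchy–Schwarz,
$$\langle u,f_n\rangle^2\le C\sum_J\gamma^{d(n,J)}\ell_n\min(1,2^{-R}|J|/\rho_{n,J})^2.$$
For fixed $J$ and $d$, Lemma 4 gives $\sum_{\rho_{n,J}\le\rho}\ell_n\le4k\rho$. Sum over $\rho=2^{e-R}|J|$ with $e\ge0$, then over $d$ and $J$. The third term is at most $C2^{-R}|I|$. This proves (15).

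**Step 4: conclusion.** Let $T=\sum_{j\le L}\varepsilon_jQ_j$. By (15), $\|Tu-\varepsilon_ju\|_2=o(|I|^{1/2})$ as $R\to\infty$. The scalar case of Theorem B gives $\|Tu-\varepsilon_ju\|_q\le C_{k,q}|I|^{1/q}$ for all $1<q<\infty$. By Hölder's inequality, $\|Tu-\varepsilon_ju\|_p=o(|I|^{1/p})$.

Take $X$-valued Paley–Walsh differences $d_1,\dots,d_L$. In their Walsh expansions, replace the signs by $\psi_1,\dots,\psi_L$, and call the results $\tilde d_j$. Each is a finite combination, with fixed vector coefficients, of functions $u$ as in Step 3. The series defining $T$ converges on it in $L^p(X)$. Therefore
$$\Big\|\sum\varepsilon_j\tilde d_j\Big\|_p\le U_p(X)\Big\|\sum\tilde d_j\Big\|_p+o(|I|^{1/p}).$$
Divide by $|I|^{1/p}$ and let $R\to\infty$. By Step 2, $\|\sum\varepsilon_jd_j\|_p\le U_p(X)\|\sum d_j\|_p$. Hence $\beta_p(X)\le U_p(X)$. ∎

**Comparison with the Radon–Nikodým property.** Let $V$ be the set of accumulation points of the knots. By [P2], convergence of bounded spline sequences characterizes the Radon–Nikodým property exactly when $|V|>0$.

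This condition implies $\kappa=\infty$. Indeed, $\Omega_G(I)$ contains all but countably many points of $V\cap I$, so (14) follows from the Lebesgue density theorem. Steps 2–4 then give $U_p(\ell^1)=\infty$, which excludes $\kappa<\infty$.

The converse fails. For $m=1,2,\dots$, insert $2^{-m}$ and then the first $m$ dyadic generations of points in $(2^{-m},2^{1-m})$. Then $V=\{0\}$ and $\kappa=\infty$. The same points inserted in decreasing order give $\kappa\le2$. So for UMD, unlike for the Radon–Nikodým property, the order of insertion matters.

## 7. Proof of Theorem D

In this section, constants depend on $k_1,\dots,k_d$. We recall the facts we need from [P3, §§2–3]. The $F_{0,m}$ form an orthonormal basis of the tensor polynomials. At each step $n\ge1$, one new simple knot is inserted in one coordinate. If it is the first coordinate, then
$$F_{n,m}=f\otimes u^2_{n,m}\otimes\dots\otimes u^d_{n,m},$$
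where $f$ is the new univariate orthonormal spline.

Each factor $u=u^e_{n,m}$ is a spline on the current knots of coordinate $e$. It has an associated open cell $J=J^e_{n,m}$ such that, for all open cells $A$,
$$\sup_A|u|\le\frac{Cq^{\#(A,J)}|J|^{1/2}}{\operatorname{diam}(A\cup J)}.\tag{16}$$
Here $q<1$ depends only on the orders, and $\#(A,J)$ is the distance between the positions of the two cells in left-to-right order. For fixed $n$, each box $\prod_{e\ge2}J^e_{n,m}$ occurs for at most $C$ values of $m$.

By the triangle inequality and symmetry, it suffices to treat the steps that refine the first coordinate.

Consider one of the other coordinates. Regard each knot as an additional one-point cell, and adjust $q$ accordingly. On each cell $A$, the measure $|du|$ is at most $v(A)$ times the uniform probability measure, where $v(A)$ obeys the bound (16). Since $\operatorname{diam}(A\cup B)\le\operatorname{diam}(A\cup J)+\operatorname{diam}(B\cup J)$,
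$$\operatorname{diam}(A\cup B)\,v(A)v(B)\le Cq^{\#(A,J)+\#(B,J)}.\tag{17}$$
Split (4) as $[u]=\sum_{R\ge0}[u]_R$, where $[u]_R$ is the part in which $a$ lies in a cell $A$ and $b$ lies in the $R$-th cell $A^{+R}$ after $A$.

Fix $R$. Take two independent copies $\xi,\xi'$ of the random points of §4, with marking probability $\sigma=1/(R+2)$. In each copy, every one-point cell receives an independent mark, fixed for all times. Let $\mathcal B_n$ be the partition cut at those of the points $\xi(A),\xi'(A)$ that are marked, where $A$ runs over the cells at step $n$. A point $\xi(A)$ remains the chosen point of the subcell containing it, so the partitions $\mathcal B_n$ increase.

Consider the event that $\xi(A)$ and $\xi'(A^{+R})$ are marked, while the other $2R$ marks belonging to the cells from $A$ to $A^{+R}$ are absent. It has probability $\sigma^2(1-\sigma)^{2R}\ge c(R+1)^{-2}$ and is independent of the positions of the points. Call $A$ *successful* if this event occurs and $\xi(A)<\xi'(A^{+R})$.

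The intervals $I_A=(\xi(A),\xi'(A^{+R}))$ of the successful cells are distinct atoms of $\mathcal B_n$, and they do not depend on $u$. Dividing by the probability of the event as in §4, and using (17), we get
$$[u]_R=\mathbb E\sum_{A\text{ successful}}c_A(u)E_{I_A},\qquad |c_A(u)|\le C(R+1)^2q^{R/2}q^{\#(A,J)/2}.$$
Here $E_I$ denotes the averaging operator of $I$.

Do this independently in coordinates $2,\dots,d$, with parameters $R_2,\dots,R_d$, and use Theorem A in the first coordinate. For fixed cells $A^2,\dots,A^d$, the bounded multiplicity of the boxes gives
$$\sum_m\prod_{e\ge2}q^{\#(A^e,J^e_{n,m})/2}\le C.$$
Our operator is therefore a sum over $(R_2,\dots,R_d)$ of expectations of operators
$$\sum_n\sum_Qc_{n,Q}\,D_n\otimes E_Q,\qquad |c_{n,Q}|\le C\prod_{e\ge2}(R_e+1)^2q^{R_e/2}.\tag{18}$$
Here $(D_n)$ comes from a Haar sequence indexed by the steps under consideration. For each $n$, the set $Q$ runs over the atoms of a partition of $[0,1]^{d-1}$, and these partitions increase with $n$.

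Each operator (18) is a martingale transform. Indeed, at step $n$, first refine the partition of $[0,1]^d$ so that the boxes $(x_n,z_n)\times Q$ are atoms, which is possible by (1). Then split these boxes at $y_n$, one at a time. The corresponding martingale difference operators are exactly the $D_n\otimes E_Q$.

Hence (18) has norm at most $\beta_p(X)\max|c_{n,Q}|$. Summing over $R_2,\dots,R_d$ completes the proof. ∎
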